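\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\tp}{\widetilde{\partial}}

\begin{document}
\title{On the reduction and the decoupling of the generalized Toda lattice
and its discrete Yajima--Oikawa flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsuchida's generalized Toda hierarchy couples the Flaschka--Manakov variables
to short-wave variables, and its first flow discretizes the Yajima--Oikawa
system. We show that the coupling can be removed near a constant background.
A single analytic change of variables turns the hierarchy into the ordinary
Toda hierarchy together with linear equations, and it makes the first flow
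linear. We also prove Tsuchida's conjecture that a power series reduction,
which expresses the Toda variables through the short waves, has local
coefficients and is common to all isospectral flows. We give the series to all
orders and find its exact radius of convergence for bounded data. The reduced
flows deform the complete Ablowitz--Ladik and Konopelchenko--Chudnovsky
hierarchies. The decoupling and the reduction hold for matrix-valued Toda
variables as well.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The Toda lattice~\cite{Toda}, written in the variables $u_n$ and $w_n$ of
Flaschka and Manakov~\cite{Flaschka,Manakov}, is an isospectral deformation of
a Jacobi operator. Tsuchida~\cite{T} extended this operator by a row vector
$a_n$ and a column vector $b_n$:
\begin{equation}
\label{general}
\left\{
\begin{aligned}
&\alpha u_n^\gamma\psi_{n-1}+\beta u_{n+1}^\delta\psi_{n+1}+w_n\psi_n
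+a_n(\gamma\phi_n+\delta\phi_{n+1})=\lambda\psi_n,\\
&\phi_{n+1}-\phi_n=b_n\psi_n,
\end{aligned}
\right.
\end{equation}
where $\sigma:=\gamma+\delta\neq0$. He derived two isospectral flows, two
sequences of conservation laws and, for $\gamma=\delta$, a Hamiltonian
structure. For $\alpha=\beta=\gamma=\delta=1$, the first flow discretizes the
Yajima--Oikawa system~\cite{YO} and the second flow extends the Toda lattice.
In the excluded case $\sigma=0$, he showed that the flows can be linearized.

He also observed, for $\gamma=0$, that the two flows admit a reduction in
which $u_n^\delta$ and $w_n$ are power series in $\alpha$ with coefficients
depending on $a$ and $b$, and he gave the terms of orders up to $\alpha$ and
$\alpha^2$, respectively. Their leading terms yield the elementary flows of
the Ablowitz--Ladik hierarchy~\cite{AL} and, after a change of gauge, of the
Konopelchenko--Chudnovsky hierarchy~\cite{Kono,Chud}. He conjectured
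\cite[\S3.1]{T} that all the coefficients are local and that the same series
serves for every isospectral flow.

The closest later work is that of Liu, Yan, Wang and Cheng~\cite{LYWC} on the
generalized bigraded Toda hierarchy. This is a reduction of the
two-dimensional Toda hierarchy~\cite{UT}, related to the symmetry constraints
of~\cite{KS}, and its simplest case is gauge equivalent to (\ref{general}).
They constructed all the flows and proved the equivalence of the Lax and
bilinear formulations. The Ablowitz--Ladik hierarchy is also known to be a
reduction of the two-dimensional Toda hierarchy~\cite{BCR}. To our knowledge,
neither the conjecture nor a normal form of the flows has been established.

In this paper, we prove three results.
\begin{enumerate}
\item[(1)] Tsuchida's conjecture is true. His reduction says that the Lax
operator has the form $\cL+\alpha\cL^{-1}$ with $\cL$ regular at $\alpha=0$,
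and this gives all the coefficients (Theorem~\ref{thm:red}).
\item[(2)] The series converges for bounded data. The optimal radius is an
explicit algebraic function of the bound (Theorem~\ref{thm:conv}).
\item[(3)] Near a constant background, the whole hierarchy is analytically
conjugate to the ordinary Toda hierarchy together with linear equations
(Theorem~\ref{thm:dec}). In particular, the first flow is linearizable for
$\sigma\neq0$ too, including the Yajima--Oikawa case. Its phase space is
locally foliated by invariant graphs over $(a,b)$, and the reduction in (1)
is one leaf.
\end{enumerate}

Section~2 sets up the operator form of the hierarchy. Sections~3, 4 and~5
prove (1), (2) and (3), respectively. In section~6, we comment on the scope of
the results.

\section{The generalized Toda hierarchy}

\subsection{Spectral problem}
\label{sub:spec}

Let $T_n/T_{n-1}=u_n^\gamma$. Following \cite[\S2.3]{T}, we replace
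\begin{equation}
\label{gauge}
(\psi_n,\,a_n,\,b_n,\,u_n,\,w_n)\quad\text{by}\quad
\left(\psi_n/T_n,\ \sigma a_n/T_n,\ b_nT_n,\ \beta u_n^\sigma,\
w_n-\gamma a_nb_n\right).
\end{equation}
For $\gamma=0$ this is only a renaming. It brings (\ref{general}) to the form
\begin{equation}
\label{spec}
\alpha\psi_{n-1}+u_{n+1}\psi_{n+1}+w_n\psi_n+a_n\phi_{n+1}=\lambda\psi_n,
\qquad \phi_{n+1}-\phi_n=b_n\psi_n .
\end{equation}
We work with (\ref{spec}) unless stated otherwise. We allow $u_n$ and $w_n$ to
be complex $d\times d$ matrices, with $a_n$ of size $d\times d'$ and $b_n$ of
size $d'\times d$; $\alpha$ is a scalar. Dividing $\alpha,\lambda,a,u,w$ by a
constant $k\neq0$ preserves (\ref{spec}). We use this to normalize the
background value of $u$, called $k$ in~\cite{T}, to $1$.

Let $\Lambda$ be the shift $n\mapsto n+1$. An operator $A=\sum_jA_j\Lambda^j$
has entries $A(n,n+j)=A_j(n)$, and we call $A_j\Lambda^j$ its term of degree
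$j$. Symbols such as $A_{\ge1}$ denote truncations by degree. The \emph{upper
series}, whose degrees are bounded below, form a ring, and so do the
\emph{lower series}, whose degrees are bounded above. We write
$(Aa)_n=\sum_mA(n,m)a_m$ and $(bA)_m=\sum_nb_nA(n,m)$, and $ab$ denotes the
operator with entries $a_nb_m$. Eliminating $\phi$ by summation from the right
or from the left gives an upper and a lower series:
\begin{equation}
\label{L}
L=\alpha\Lambda^{-1}+w_n+u_{n+1}\Lambda-\sum_{j\ge1}a_nb_{n+j}\Lambda^j,
\qquad \hL=L+ab .
\end{equation}

\subsection{Isospectral flows}

For polynomials $P$ and $Q$ with constant scalar coefficients, consider
\begin{equation}
\label{flows}
\partial a=Ba,\quad \partial b=-bB,\quad \partial L=[B,L],
\qquad B=P(\hL)_{\ge1}+Q(L)_{\le0}.
\end{equation}
For $d=1$ these are the flows of~\cite{LYWC} in another gauge. We include the
standard argument of~\cite{UT} to cover the matrix case.

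\begin{proposition}
\label{prop:flows}
Equations \eqref{flows} define mutually commuting local polynomial flows for
$(a,b,u,w)$.
\end{proposition}

\begin{proof}
The operator $[B,L]=[B-Q(L),L]$ has only degrees $\ge0$, and
$[B,\hL]=[B-P(\hL),\hL]$ has only degrees $\le1$. Hence
$[B,L]_{\ge2}=-[B,ab]_{\ge2}=-\partial(ab)_{\ge2}$. Thus $\partial L=[B,L]$ is
consistent with (\ref{L}), it determines $\partial w$ and $\partial u$, and
$\partial\hL=[B,\hL]$.

For two flows, put $F=\partial B'-\partial'B-[B,B']$. Write $B=P(\hL)+N$ and
$B'=P'(\hL)+N'$, where $N$ and $N'$ have degrees $\le0$. Then
$F=\partial N'-\partial'N-[N,N']$ has degrees $\le0$. The same computation with
$Q(L)$ and $Q'(L)$ shows that $F$ has degrees $\ge1$. So $F=0$, and
$[\partial,\partial']$ annihilates $a$, $b$ and $L$.
\end{proof}

The choice $P=Q=\lambda$ gives Tsuchida's first flow,
\begin{equation}
\label{first}
\left\{
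\begin{aligned}
\partial a_n&=\alpha a_{n-1}+w_na_n+u_{n+1}a_{n+1},\\
\partial b_n&=-b_{n-1}u_n-b_nw_n-\alpha b_{n+1},\\
\partial u_n&=u_na_nb_n-a_{n-1}b_{n-1}u_n,\\
\partial w_n&=\alpha(a_nb_{n+1}-a_{n-1}b_n),
\end{aligned}
\right.
\end{equation}
and $P=\lambda$, $Q=0$ gives his second flow. For $a=b=0$, (\ref{flows}) is
the ordinary Toda hierarchy.

To treat the conjecture, we use a wider class of flows. Let $\mathcal A$ be the
ring of polynomials in $\alpha$ and the entries of all $a_n,b_n,u_n,w_n$. An
\emph{isospectral flow} is a derivation $\partial$ of $\mathcal A$, commuting
with the shift and annihilating $\alpha$, such that $\partial L=[B,L]$ for
some upper series $B$ with coefficients in $\mathcal A$.

{\em Remark.} This covers every flow with a Lax pair in which $\partial\psi_n$
and $\partial\phi_n$ are finite linear combinations of the $\psi_m$ and
$\phi_m$ with coefficients in $\mathcal A[\lambda]$. Indeed, (\ref{spec}) is
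satisfied if we replace $\psi$ by the identity operator, $\phi$ by
$\Xi=-\sum_{j\ge0}\Lambda^jb$, and $\lambda$ by right multiplication by $L$.
Let $B$ and $C$ be the resulting images of $\partial\psi$ and $\partial\phi$.
Compatibility with the second equation of (\ref{spec}) gives
$(\Lambda-1)C=\partial b+bB$, so $C=\partial\Xi+\Xi B$. Compatibility with the
first equation then reads $\partial L+LB=BL$.

\section{Reduction to discrete nonlinear Schr\"odinger hierarchies}

\subsection{The series to all orders}

Let $\mathcal R$ be the ring of formal power series in $\alpha$ whose
coefficients are polynomials in the entries of the $a_n$ and $b_n$. For $n<m$,
define matrices over $\mathcal R$ by
\begin{equation}
\label{rec}
\left\{
\begin{aligned}
Y(n,m)&=a_nb_{m+1}+\alpha Z(n-1,m+1),\\
Z(n,m)&=\sum_{l\ge1}\ \sum_{n=n_0<n_1<\dots<n_l=m}
Y(n_0,n_1)\cdots Y(n_{l-1},n_l).
\end{aligned}
\right.
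\end{equation}
These equations determine $Y$ and $Z$ uniquely, order by order in $\alpha$. Put
\begin{equation}
\label{UW}
U_n=1+a_{n-1}b_n+\alpha Z(n-2,n),\qquad W_n=\alpha Z(n-1,n).
\end{equation}
Let $\pi:\mathcal A\to\mathcal R$ be the substitution $u=U$, $w=W$. A flow
$\partial$ induces a \emph{reduced flow} $\tp$ on $\mathcal R$ by
$\tp a=\pi\partial a$ and $\tp b=\pi\partial b$. The flow \emph{admits the
reduction} if also $\tp U=\pi\partial u$ and $\tp W=\pi\partial w$.

\begin{theorem}
\label{thm:red}
\begin{enumerate}
\item[{\rm(i)}] For $j\ge1$, the coefficients of $\alpha^j$ in $U_n$ and $W_n$
are finite sums, with positive integer multiplicities, of products of factors
$a_lb_m$. They involve only the sites from $n-j-1$ to $n+j$.
\item[{\rm(ii)}] Every isospectral flow admits the reduction \eqref{UW}.
\item[{\rm(iii)}] Consider reductions by power series in $\alpha$ with local
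coefficients, analytic at $a=b=0$, which give $(u,w)=(1,0)$ at $a=b=0$. Then
\eqref{UW} is the only one admitted by the first flow \eqref{first}.
\end{enumerate}
\end{theorem}

By (iii), (\ref{UW}) is Tsuchida's series, so (i) and (ii) prove his
conjecture.

\begin{proof}
(i) Induction on $j$ in (\ref{rec}) shows that the coefficients of $\alpha^j$
in $Y(n,m)$ and $Z(n,m)$ are such sums and involve only the sites from $n-j$
to $m+j+1$. For later use, assign the \emph{length} $m-n$ to $a_nb_{m+1}$. The
same induction shows that each product in these coefficients has total length
$m-n+2j$.

(ii) Regard $Y$ and $Z$ as upper series with degrees $\ge1$. The second
equation of (\ref{rec}) says that $1+Z=(1-Y)^{-1}$. Define
\[
\cL=(1-Y)\Lambda,\qquad\text{so that}\qquad \cL^{-1}=\Lambda^{-1}(1+Z).
\]
The entries of $\cL+\alpha\cL^{-1}$ at $(n,n-1)$, $(n,n)$, $(n,n+1)$ and
$(n,m+1)$ with $m>n$ are, respectively,
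\[
\alpha,\quad \alpha Z(n-1,n),\quad 1+\alpha Z(n-1,n+1),\quad
-Y(n,m)+\alpha Z(n-1,m+1).
\]
Thus the first equation of (\ref{rec}) and (\ref{UW}) together are equivalent
to
\begin{equation}
\label{key}
\pi L=\cL+\alpha\cL^{-1}.
\end{equation}

Let $\partial L=[B,L]$, and put
\[
D=\tp(\pi L)-\pi(\partial L),\qquad E=\tp\cL-[\pi B,\cL].
\]
Since $\tp$ and $\pi\partial$ agree on $a$ and $b$, we have
\[
D=(\tp W_n-\pi\partial w_n)+(\tp U_{n+1}-\pi\partial u_{n+1})\Lambda .
\]
On the other hand, $\tp-[\pi B,\,\cdot\,]$ is a derivation of the ring of
upper series. Applying it to (\ref{key}) gives
\begin{equation}
\label{DE}
D=E-\alpha\cL^{-1}E\cL^{-1}.
\end{equation}
Suppose that $E\neq0$, and let $i$ be its lowest degree. The right-hand side
of (\ref{DE}) has the nonzero term $-\alpha\Lambda^{-1}E_i\Lambda^{i-1}$ of
degree $i-2$. Since $D$ has no negative degrees, $i\ge2$. Since $D_{\ge2}=0$,
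it follows that
\[
E=\alpha\,(\cL^{-1}E\cL^{-1})_{\ge2}.
\]
The entries of $\cL^{-1}$ lie in $\mathcal R$, so $E$ is divisible by every
power of $\alpha$. This is a contradiction. Hence $E=0$ and $D=0$.

(iii) Suppose that two such reductions differ. Take the lowest power
$\alpha^j$ in their difference. In its coefficient, take the nonzero
homogeneous part of lowest degree $i$ in $(a,b)$; then $i\ge1$. Subtract the
equations for $u$ and $w$ in (\ref{first}) for the two reductions. The
difference of the right-hand sides, and the terms caused by the difference of
the two reduced flows, are of order higher than $\alpha^j$ or of degree higher
than $i$. So each entry $F$ of the chosen part satisfies $\partial_0F=0$, where
\[
\partial_0a_n=a_{n+1},\qquad \partial_0b_n=-b_{n-1}.
\]
If $F$ depends on some $a_m$, take the largest such $m$; then $\partial_0F$
depends on $a_{m+1}$. If $F$ depends on some $b_m$, take the smallest such
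$m$; then $\partial_0F$ depends on $b_{m-1}$. Therefore $F$ is constant, which
contradicts $i\ge1$.
\end{proof}

At $\alpha=0$, $Z(n,m)$ becomes
\[
Z^{(0)}(n,m)=a_n(I+b_{n+2}a_{n+1})\cdots(I+b_ma_{m-1})\,b_{m+1}.
\]
With the convention $Z^{(0)}(n,n)=1$, we obtain
\begin{align*}
U_n={}&1+a_{n-1}b_n+\alpha Z^{(0)}(n-2,n)\\
&+\alpha^2\sum_{n-2\le i<l\le n}Z^{(0)}(n-2,i)\,Z^{(0)}(i-1,l+1)\,Z^{(0)}(l,n)
+O(\alpha^3),\\
W_n={}&\alpha Z^{(0)}(n-1,n)+\alpha^2Z^{(0)}(n-2,n+1)\\
&+\alpha^3\sum_{n-2\le i<l\le n+1}
Z^{(0)}(n-2,i)\,Z^{(0)}(i-1,l+1)\,Z^{(0)}(l,n+1)+O(\alpha^4).
\end{align*}
The first line of each formula agrees with \cite[Proposition~3.1]{T}.

\subsection{General parameters}
\label{sub:gen}

The result also holds for the implicit reduction of
\cite[Proposition~3.2]{T}. In this subsection $d=1$, and
\[
L=\alpha u_n^\gamma\Lambda^{-1}+w_n-\gamma a_nb_n+\beta u_{n+1}^\delta\Lambda
-\sigma\sum_{j\ge1}a_nb_{n+j}\Lambda^j,\qquad \hL=L+\sigma ab
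\]
are the operators of (\ref{general}). We adjoin the powers of $u_n$ to
$\mathcal A$, and we allow local analytic coefficients in $\mathcal R$. Fix an
analytic branch $u^{(0)}(x)$ of simple nonzero roots of
$\beta u^\sigma=1+\sigma xu^\gamma$. Simplicity means that
$\beta\delta u^\sigma+\gamma\neq0$.

\begin{corollary}
\label{cor:gen}
Replace $a_nb_{m+1}$ in \eqref{rec} by
$\sigma U_{n+1}^\gamma\cdots U_{m+1}^\gamma a_nb_{m+1}$. Then the equations
\[
\beta U_n^\sigma=1+\sigma U_n^\gamma a_{n-1}b_n+\alpha Z(n-2,n),\qquad
W_n=\gamma a_nb_n+\alpha Z(n-1,n)
\]
have a unique power series solution with $U_n=u^{(0)}(a_{n-1}b_n)$ at
$\alpha=0$. Its coefficients are local, and every isospectral flow of
\eqref{general} admits this reduction.
\end{corollary}

\begin{proof}
Because the root is simple, each coefficient is determined locally by the
preceding ones. By (\ref{gauge}), the identity (\ref{key}) holds with
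$\cL=T(1-Y)\Lambda T^{-1}$, where $T_n/T_{n-1}=U_n^\gamma$. Only finite
products of the $U_n^{\pm\gamma}$ occur in $\cL$, and its lowest term is
$U_{n+1}^{-\gamma}\Lambda$. Equation (\ref{DE}) holds with
\[
D=\alpha\gamma U_n^\gamma\xi_n\Lambda^{-1}+(\tp W_n-\pi\partial w_n)
+\beta\delta U_{n+1}^\delta\xi_{n+1}\Lambda,\qquad
\xi_n=(\tp U_n-\pi\partial u_n)/U_n .
\]
The argument with the lowest degree now gives $E=E_{\ge1}$. The terms of
degrees $-1$, $1$ and $\ge2$ in (\ref{DE}) give
\begin{gather*}
E(n-1,n)=-\gamma U_n^{-\gamma}\xi_n,\\
U_n^{-\gamma}(\beta\delta U_n^\sigma+\gamma)\,\xi_n
=-\alpha(\cL^{-1}E\cL^{-1})(n-1,n),\qquad
E_{\ge2}=\alpha(\cL^{-1}E\cL^{-1})_{\ge2}.
\end{gather*}
The factor multiplying $\xi_n$ in the second equation is invertible. So if
$\alpha^j$ divides $E$, then $\alpha^{j+1}$ divides $\xi$ and $E$. Hence
$E=0$, $\xi=0$ and $D=0$.
\end{proof}

\subsection{Ablowitz--Ladik and Konopelchenko--Chudnovsky hierarchies}

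Return to (\ref{spec}). For $j\ge1$, let $Q_j$ be the polynomial with
$Q_j(z+\alpha/z)=z^j+\alpha^jz^{-j}$. By (\ref{key}),
$Q_j(\pi L)_{\le0}=\alpha^j(\cL^{-j})_{\le0}$. Thus the reduced flow with
$(P,Q)=(0,Q_j)$ is divisible by $\alpha^j$. Proposition~\ref{prop:flows} and
Theorem~\ref{thm:red} now give the following result.

\begin{corollary}
The flows $\partial_j^\pm a=B_j^\pm a$, $\partial_j^\pm b=-bB_j^\pm$, where
\[
B_j^+=(\pi\hL^j)_{\ge1},\qquad B_j^-=(\cL^{-j})_{\le0},\qquad j\ge1,
\]
are power series in $\alpha$ with local polynomial coefficients. They commute
and satisfy $\partial_j^\pm(\pi L)=[B_j^\pm,\pi L]$.
\end{corollary}

At $\alpha=0$, we have $U_n=1+a_{n-1}b_n$ and $W_n=0$. Then (\ref{spec}) is the
Ablowitz--Ladik spectral problem for the variables $(a_{n-1},b_n)$
\cite[\S3.2]{T}. The $\partial_j^\pm$ become its isospectral flows with linear
parts $\partial a_n=a_{n\pm j}$, $\partial b_n=-b_{n\mp j}$. So we obtain all
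the positive and negative flows of that hierarchy. The case $j=1$ is the one
found in~\cite{T}.

For $\beta=\gamma=1$ and $\delta=0$, the proof of
Proposition~\ref{prop:flows} applies to $B=P(\hL)_{\ge0}+Q(L)_{\le-1}$.
Corollary~\ref{cor:gen} then gives commuting flows generated by
$(\pi\hL^j)_{\ge0}$ and $(\cL^{-j})_{\le-1}$. At $\alpha=0$, we have
$U_n=(1-a_{n-1}b_n)^{-1}$ and $W_n=a_nb_n$. These flows form the
Konopelchenko--Chudnovsky hierarchy, starting from
$\partial a_n=a_{n+1}+a_nb_na_n$ and $\partial a_n=a_{n-1}/(1-a_{n-1}b_n)$.

{\em Remark.} The deformation of the Ablowitz--Ladik hierarchy cannot be
removed by a near-identity local polynomial change of variables, even at first
order. Take scalar fields and write $\partial_1^+=K+\alpha K'+\cdots$. Suppose
that $K'=[K,F]$ for a shift-invariant polynomial vector field $F$. Both $K$ and
$K'$ commute with the scaling $(a,b)\mapsto(ca,b/c)$, so we may assume that $F$
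does too. Then $F=F_1+F_3+\cdots$ by degree, and $F_1$ acts on $a$ and $b$
separately. Insert $a_n=\varepsilon_1x^n+\varepsilon_2y^n$,
$b_n=\varepsilon_3y^{-n}$ in the $a$-component, and extract the coefficient of
$\varepsilon_1\varepsilon_2\varepsilon_3x^n$. The term $[K_1,F_3]$ contributes
a multiple of $x+y-y-x=0$. The term $[K_3,F_1]$, where
$K_3=a_nb_{n+1}a_{n+1}$, contributes $1+x/y$ times a function of $y$. But the
cubic term $a_{n-1}b_{n+2}a_{n+1}$ of $K'$ gives $(xy)^{-1}+xy^{-3}$, which is
not of this form.

\section{Convergence of the reduction}

\subsection{Exact radius}

We write $|\cdot|$ for the operator norm of a matrix. For $\rho>0$, define
$R(\rho)$ by
\begin{equation}
\label{curve}
\rho=\frac{16(2-\tau)^3(1-2\tau)^3}{729\,\tau(1-\tau)^4},\qquad
R=\frac{16\,\tau^2(2-\tau)^6}{729\,(1-\tau)^4},\qquad 0<\tau<\frac12 .
\end{equation}
Logarithmic differentiation shows that, as $\tau$ increases, $\rho$ decreases
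from $\infty$ to $0$ and $R$ increases from $0$ to $1$.

\begin{theorem}
\label{thm:conv}
If $|a_nb_m|\le\rho$ for all $m\ge n+2$, the series \eqref{UW} converge
absolutely for $|\alpha|\le R(\rho)$, uniformly in $n$ and in the data. The
bound is optimal: for constant scalar data with $a_nb_m=\rho$, the series $U_n$
diverges for $|\alpha|>R(\rho)$.
\end{theorem}

We first solve the translation-invariant case. The idea of evaluating a
functional equation at critical points comes from map enumeration
(see~\cite{BJ}). Replace $a_nb_{m+1}$ in (\ref{rec}) by scalars $e_{m-n}$,
polynomial in $\alpha$, and assume that $\sum_ie_iz^i$ is analytic at
$z=\alpha=0$. Writing $z$ for $\Lambda$ and $\zeta(z)$ for $\cL$, we can
express (\ref{key}) as
\begin{equation}
\label{symbol}
\ell(z):=\frac{\alpha}{z}+w+vz-\sum_{i\ge1}e_iz^{i+1}
=\zeta(z)+\frac{\alpha}{\zeta(z)},
\end{equation}
where $w=\alpha Z(n-1,n)$ and $v=1+\alpha Z(n-2,n)$.

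\begin{lemma}
\label{lem:crit}
Let $\alpha=s^2$. For small $s$, the system
\begin{equation}
\label{crit}
\ell'(z_\pm)=0,\qquad \ell(z_\pm)=\pm2s
\end{equation}
has a unique solution with $(z_+/s,\,z_-/s,\,v,\,w/s)$ near $(1,-1,1,0)$. Its
components $v$ and $w$ are the sums of the above series.
\end{lemma}

\begin{proof}
Since $\zeta=z+O(z^2)$, the equations $\zeta(z_\pm)=\pm s$ have formal
solutions $z_\pm=\pm s+O(s^2)$. By (\ref{symbol}), they satisfy (\ref{crit}).
In the variable $y=z/s$, we have $\ell/s=1/y+w/s+vy+O(s)$. At $s=0$, the
Jacobian of the rescaled system is block triangular, with the invertible
blocks $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and
$\mathrm{diag}(2,-2)$. The implicit function theorem gives a unique analytic
solution, and its Taylor series is the unique formal solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Theorem~\ref{thm:red}(i), the series are majorized by those with
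$e_i=\rho$ for all $i$. These are double series in $(\alpha,\rho)$ with
nonnegative coefficients. We study them on a ray $\rho=\nu\alpha$, where
$\nu>0$. Put $u=v+\rho=\alpha m$. Then
\[
\ell=w+\rho+\alpha F(z),\qquad F(z)=\frac1z+mz-\frac{\nu}{1-z}.
\]
The critical points solve $\chi(z)=m$, where $\chi(z)=z^{-2}+\nu(1-z)^{-2}$.
The function $\chi$ increases from $0$ to $\infty$ on $(-\infty,0)$. It is
strictly convex on $(0,1)$, with minimum $m_0=z_0^{-3}$ at the point $z_0$
given by $\nu=(1-z_0)^3/z_0^3$. For $m>m_0$, there are thus simple roots
$z_+\in(0,z_0)$ and $z_-<0$, analytic in $m$. Define
\[
\Delta(m)=F(z_+)-F(z_-),\qquad\text{so that}\qquad \Delta'(m)=z_+-z_->0 .
\]

We compute $\Delta(m_0)$. There is a unique $\tau\in(0,\frac12)$ with
$\nu^{-1/3}=\tau(2-\tau)/(1-2\tau)$. At $m=m_0$,
\[
z_+=z_0=\frac{\tau(2-\tau)}{1-\tau^2},\qquad z_-=-\frac{\tau}{1-\tau};
\]
the second formula follows from
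$\tau(2-\tau)^3+(1-2\tau)^3=(1-\tau)(1+\tau)^3$. At $m=m_0$ the function
$F-F(z_0)$ has a triple zero, so it equals $(1-z/z_0)^3/[z(1-z)]$. Hence
\[
\Delta(m_0)=\frac{27(1-\tau)^2}{\tau(2-\tau)^3}>0 .
\]

For $m>m_0$, equations (\ref{crit}) are solved by
\begin{equation}
\label{branch}
s=\frac{4}{\Delta(m)},\qquad u=\alpha m,\qquad
w=-\rho-\frac{\alpha}{2}\bigl[F(z_+)+F(z_-)\bigr].
\end{equation}
As $m\to\infty$, we have $z_\pm\sim\pm m^{-1/2}$ and
$F(z_\pm)=\pm2\sqrt m+O(1)$. So (\ref{branch}) is the solution of
Lemma~\ref{lem:crit}. The function $\alpha=16/\Delta(m)^2$ has a negative
derivative and maps $(m_0,\infty)$ onto $(0,\alpha_*)$, where
$\alpha_*=16/\Delta(m_0)^2$. The pair $(\alpha_*,\nu\alpha_*)$ is the point
$(R,\rho)$ of (\ref{curve}).

It follows that $u$ and $w$ continue analytically along $(0,\alpha_*)$ and stay
bounded as $\alpha\uparrow\alpha_*$. By Pringsheim's theorem, a power series
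with nonnegative coefficients is singular at its radius of
convergence~\cite{FS}. So both radii are at least $\alpha_*$, and both series
converge at $\alpha_*$ by monotone convergence. This proves the first claim.

As $m\downarrow m_0$, $\Delta'$ has a positive limit, whereas
$\Delta''=1/\chi'(z_+)-1/\chi'(z_-)\to-\infty$. Therefore
$\mathrm d^2u/\mathrm d\alpha^2$ is unbounded as $\alpha\uparrow\alpha_*$, and
the series for $u$ diverges on the ray beyond $\alpha_*$. Finally, by the
monotonicity of (\ref{curve}), a point $(\alpha,\rho)$ with $\alpha>R(\rho)$
lies beyond the critical point of its own ray. This proves the second claim.
\end{proof}

\begin{corollary}
Let $|\alpha|<R(\rho)$. Then $(u,w)=(U,W)$ is a holomorphic graph over the set
$\|a\|_{\ell^\infty}\|b\|_{\ell^\infty}<\rho$, and every isospectral flow is
tangent to it.
\end{corollary}

\begin{proof}
By uniform convergence, $U$ and $W$ are holomorphic in $(\alpha,a,b)$ with
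values in $\ell^\infty$. Both sides of $\tp U=\pi\partial u$ and of
$\tp W=\pi\partial w$ are thus holomorphic in $\alpha$. They have the same
Taylor series by Theorem~\ref{thm:red}(ii).
\end{proof}

\subsection{The terms of highest degree}

The series never terminates, and its longest products can be counted exactly.

\begin{proposition}
For $j\ge1$, the longest products in the coefficient of $\alpha^{j+1}$ in
$W_n$ have $2j+1$ factors $a_lb_m$. Their number, counted with multiplicity, is
\[
\frac{3}{j(2j+1)}\binom{9j+2}{j-1}=1,\ 6,\ 58,\ \dots
\]
\end{proposition}

This is the number of intervals in the $2$-Tamari lattice of size $j$, as
determined by Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{BFP}.

\begin{proof}
The total length is $2j+1$, so we count the products whose factors all have
length $1$. Take $e_1=c$ and $e_i=0$ for $i\ge2$. Put $h=cs$, $\omega=w/s$ and
$p_\pm=s/z_\pm$. Then (\ref{crit}) becomes
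\[
v=p_\pm^2+2h/p_\pm,\qquad \omega+2p_\pm+h/p_\pm^2=\pm2 .
\]
Let $q=-p_+p_-$ and $X=1+h^2/q^3$. The first pair of equations gives
$p_++p_-=-2h/q$, and hence $(p_+-p_-)^2=4qX$. The difference of the second
pair gives $(p_+-p_-)X=2$, so $q=X^{-3}$. Their sum gives
$\omega=hX^3(3-2X)$. Thus
\[
w=\alpha c\,(3X^3-2X^4),\qquad X=1+\alpha c^2X^9 .
\]
By Lagrange inversion, the coefficient of $(\alpha c^2)^j$ in $X^i$ is
$\frac ij\binom{9j+i-1}{j-1}$. Taking $i=3$ and $i=4$ gives the result.
\end{proof}

\section{Decoupling and linearization}

We now consider all solutions near the \emph{vacuum} $(a,b,u,w)=(0,0,1,0)$.
Fix $\alpha\neq0$ and a number $r\ge1$ with $r^2>|\alpha|$; for $|\alpha|<1$
we may take $r=1$. Let $\mathcal X$ be the affine Banach space defined by
\[
\sum_n\left(r^{|n|}|a_n|+r^{|n|}|b_n|+|u_n-1|+|w_n|\right)<\infty .
\]
The flows (\ref{flows}) are holomorphic vector fields on $\mathcal X$.

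\begin{theorem}
\label{thm:dec}
There is a biholomorphic map $\Phi:(a,b,u,w)\mapsto(f,g,\kappa,\mu)$ between
neighborhoods of the vacuum in $\mathcal X$, tangent to the identity there,
with the following properties. Put
$J=\alpha\Lambda^{-1}+\mu_n+\kappa_{n+1}\Lambda$.
\begin{enumerate}
\item[{\rm(i)}] For all $P$ and $Q$, $\Phi$ carries the flow \eqref{flows} into
\begin{equation}
\label{dec}
\partial J=[B^0,J],\quad \partial f=B^0f,\quad \partial g=-gB^0,
\qquad B^0=P(J)_{\ge1}+Q(J)_{\le0}.
\end{equation}
Thus $(\kappa,\mu)$ solves the ordinary Toda hierarchy, independently of $f$
and $g$, and $f$ and $g$ solve linear equations.
\item[{\rm(ii)}] Near the vacuum, the series \eqref{UW} converge, and
$(u,w)=(U,W)$ holds if and only if $(\kappa,\mu)=(1,0)$.
\end{enumerate}
\end{theorem}

The proof uses a triangular transformation operator, a classical tool for
Jacobi operators (see~\cite{Teschl}). Here the comparison operator $J$ is not
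given in advance. It is an unknown, fixed by the requirement that the
transformation operator have finite norm.

\begin{proof}
\emph{Step 1: the spaces.} For an upper series $A$, define
\[
\|A\|_1=\sum_jr^j\sum_n|A_j(n)|,\qquad \|A\|_\infty=\sum_jr^j\sup_n|A_j(n)| .
\]
The second norm is submultiplicative, and
$\|\Lambda^{\pm1}\|_\infty=r^{\pm1}$. Moreover, $\|AA'\|_1$ and $\|A'A\|_1$ are
at most $\|A\|_\infty\|A'\|_1$. Let $\mathcal E$ be the Banach space of
operators with degrees $\ge0$ and finite norm $\|\cdot\|_1$. Let
$\mathcal V\subset\mathcal E$ consist of those with degrees $0$ and $1$ only.
Write
\[
L=L_0+S,\qquad J=L_0+V,\qquad L_0=\Lambda+\alpha\Lambda^{-1}.
\]
Since $r^{m-n}\le r^{|m|}r^{|n|}$, $S$ is a continuous polynomial map from
$\mathcal X$ to $\mathcal E$.

Let $\mathcal G$ be the space of operators $\Gamma$ with degrees $\ge1$ such
that $\Gamma_j(n)\to0$ as $n\to+\infty$ for each $j$, and such that
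$H:=[\Lambda,\Gamma]$ has finite norm $\|H\|_1$. We use $\|H\|_1$ as the norm
of $\Gamma$. Because $\Gamma_j(n)=-\sum_{m\ge n}H_{j+1}(m)$, the map
$\Gamma\mapsto H$ identifies $\mathcal G$ with the part of $\mathcal E$ of
degrees $\ge2$, and $\|\Gamma\|_\infty\le\|H\|_1/r$.

\emph{Step 2: construction of $\Phi$.} We seek $G=1+\Gamma$ and $J$ with
\begin{equation}
\label{inter}
LG=GJ,\qquad (\Gamma,V)\in\mathcal G\times\mathcal V .
\end{equation}
Since $[\Lambda^{-1},\Gamma]=-\Lambda^{-1}H\Lambda^{-1}$, this is the
polynomial equation
\begin{equation}
\label{IFT}
H-\alpha\Lambda^{-1}H\Lambda^{-1}+SG-GV=0
\end{equation}
in $\mathcal E$. Identify $(\Gamma,V)$ with $A=H-V\in\mathcal E$. At $S=0$ and
$A=0$, the derivative of (\ref{IFT}) with respect to $A$ is
\[
A\mapsto A-\alpha\Lambda^{-1}A_{\ge2}\Lambda^{-1}.
\]
It is invertible because $|\alpha|r^{-2}<1$. By the implicit function theorem,
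(\ref{inter}) has a unique small solution, holomorphic in small $S$. On a
small neighborhood, the derivative
\begin{equation}
\label{deriv}
(\Gamma',V')\mapsto L\Gamma'-\Gamma'J-GV'
\end{equation}
remains invertible, and $\|\Gamma\|_\infty<1$. Define $\kappa$ and $\mu$ by
$J$, and put
\[
f=G^{-1}a,\qquad g=bG .
\]
The operators $G^{\pm1}$ act boundedly, from either side, on sequences summable
with the weight $r^{|n|}$. So $\Phi$ is holomorphic. The part of $S$ linear in
$(a,b,u-1,w)$ lies in $\mathcal V$, and for $S\in\mathcal V$ the solution is
$\Gamma=0$, $V=S$. Hence the derivative of $\Phi$ at the vacuum is the
identity, and $\Phi$ is locally biholomorphic.

\emph{Step 3: the flows.} Differentiating (\ref{inter}) along (\ref{flows})
shows that $(\Gamma',V')=(\partial\Gamma,\partial V)$ solves
\begin{equation}
\label{lin}
L\Gamma'-\Gamma'J-GV'=-[B,L]\,G .
\end{equation}
Using $LG=GJ$, we check directly that
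\begin{equation}
\label{cand}
\Gamma'=BG-GB^0,\qquad V'=[B^0,J]
\end{equation}
also solves (\ref{lin}). We show that (\ref{cand}) lies in
$\mathcal G\times\mathcal V$. For $V'$ this follows from
Proposition~\ref{prop:flows} with $a=b=0$.

Let $B^*$ be the common value of $B$ and $B^0$ at the vacuum. It is a Laurent
polynomial in $\Lambda$ with constant scalar coefficients, and both
$\|B-B^*\|_1$ and $\|B^0-B^*\|_1$ are finite. We have
\[
\Gamma'=[B^*,\Gamma]+(B-B^*)G-G(B^0-B^*),
\]
and $[B^*,\Gamma]$ is a finite linear combination of operators
$\Lambda^iH\Lambda^l$. Hence $\|\Gamma'\|_1<\infty$. Suppose that the lowest
degree $i$ of $\Gamma'$ satisfies $i\le0$. The operators $GV'$ and $[B,L]G$
have no negative degrees, so the term of degree $i-1$ in (\ref{lin}) gives
\[
\alpha\left[\Gamma'_i(n-1)-\Gamma'_i(n)\right]=0 .
\]
Then $\Gamma'_i$ is constant and summable, hence zero. This is a
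contradiction. So $\Gamma'$ has degrees $\ge1$ and lies in $\mathcal G$.

Since (\ref{deriv}) is injective, $\partial G=BG-GB^0$ and
$\partial J=[B^0,J]$. Together with $\partial a=Ba$ and $\partial b=-bB$, these
give (\ref{dec}).

\emph{Step 4: the reduction.} Let $e$ have the entries $a_nb_{m+1}$ for $m>n$.
Then (\ref{rec}) is the fixed point equation
\begin{equation}
\label{fix}
Y=e+\alpha\left(\Lambda^{-1}Y(1-Y)^{-1}\Lambda^{-1}\right)_{\ge1}.
\end{equation}
Choose $\alpha_1$ with $|\alpha|<\alpha_1<r^2$. Near the vacuum
$\|e\|_\infty$ is small, and the right-hand side is a contraction of a small
$\|\cdot\|_\infty$-ball, uniformly for all values of the parameter in the disk
of radius $\alpha_1$. The fixed point is holomorphic in that disk, so it is the
sum of the series defined by (\ref{rec}).

If $V=0$, then $L=GL_0G^{-1}=\cL+\alpha\cL^{-1}$, where
$\cL=G\Lambda G^{-1}$. This operator has the form $(1-Y)\Lambda$, where $Y$ has
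degrees $\ge1$ and $\|Y\|_\infty$ is small. As in (\ref{key}), $Y$ solves
(\ref{fix}) and $(u,w)=(U,W)$. Finally, the map
$(a,b,u,w)\mapsto(a,b,\kappa,\mu)$ is also tangent to the identity. So every
small $(a,b)$ has a point with $V=0$ above it, and this proves the converse.
\end{proof}

For the first flow, $B^0=J$, and we obtain the following result.

\begin{corollary}
\label{cor:lin}
Under the first flow \eqref{first}, all the $\kappa_n$ and $\mu_n$ are
constants of motion. As long as the solution stays in the domain of $\Phi$, it
is given by
\[
(a,b,u,w)(t)=\Phi^{-1}\left(\mathrm e^{tJ}f(0),\ g(0)\,\mathrm e^{-tJ},\
\kappa,\ \mu\right).
\]
Near the vacuum, the level sets of $(\kappa,\mu)$ are invariant holomorphic
graphs over $(a,b)$.
\end{corollary}

{\em Remark.} For $d=1$ and $\beta\neq0$, the transformation (\ref{gauge}) with
$T_n=\prod_{j\le n}u_j^\gamma$ is biholomorphic near $(u,w)=(1,0)$ in
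$\mathcal X$. It sends the first and second flows of~\cite{T} to (\ref{flows})
with $(P,Q)=(\lambda,\lambda)$ and $(\delta\lambda,-\gamma\lambda)$, on the
background $k=\beta$. So Theorem~\ref{thm:dec} applies to these flows for all
$\gamma+\delta\neq0$, provided that $r\ge1$ and $r^2>|\alpha/\beta|>0$. The
discrete Yajima--Oikawa system is the first flow in imaginary time with
$\alpha=\beta=\gamma=\delta=1$, so any $r>1$ can be used for it.

\section{Concluding remarks}

We have shown that the ordinary Toda hierarchy is not only the subsystem
$a=b=0$ of the generalized Toda hierarchy. Near a constant background it is
also a quotient, and the dynamics in the fibers is linear. The fiber over the
constant Toda solution is Tsuchida's reduction. It is given by local formulas
to all orders, it is shared by all isospectral flows, and it carries a
nontrivial deformation of the Ablowitz--Ladik hierarchy.

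Theorem~\ref{thm:dec} is local in phase space. It concerns small data, and for
$|\alpha|\ge1$ it requires exponentially decaying short waves. We have not
studied how $\Phi$ interacts with the complex conjugation reduction
of~\cite{T}; in general, $\kappa$ and $\mu$ are complex. An extension to large
data, where solitons appear, is open. So is a bijection between the longest
products in $W_n$ and the intervals of the $2$-Tamari lattice.

\end{document}
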